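\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Interpolation of fractional perimeters]{On the optimal constant in the interpolation inequality for fractional perimeters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the optimal constant in the inequality that bounds the fractional $s$-perimeter of a subset of $\R^n$ by its volume and its $t$-perimeter, where $0<s<t\le1$. We prove that balls are not extremal when $n\ge17$: one explicit spherical shell does better for all $s$ and $t$ at once. For $s$ and $t$ close to $1$, balls already fail when $n\ge12$. We also determine the order of the loss. For $n\ge17$, the logarithm of the ratio between the optimal constant and that of the ball is comparable to $s(t-s)$, with absolute constants. The upper bound holds in every dimension.
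\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Fractional perimeters and their limits}

Given $s\in(0,1)$, the \emph{fractional $s$-perimeter} of a measurable set $E\subset\R^n$ is
\[
P_s(E):=\int_E\int_{\R^n\setminus E}\frac{dx\,dy}{|x-y|^{n+s}},
\]
see~\cite{V91,CRS10}. After renormalization, $P_s(E)$ tends to the volume $|E|$ as $s\to0^+$ by~\cite{MS02}, and to De Giorgi's perimeter $P(E)$ as $s\to1^-$ by~\cite{BBM01,D02}. To treat all orders together, we let $B$ be the unit ball and set
\[
\Pi_0(E):=\frac{|E|}{|B|},\qquad
\Pi_s(E):=\frac{P_s(E)}{P_s(B)}\quad(0<s<1),\qquad
\Pi_1(E):=\frac{P(E)}{P(B)}.
\]

\subsection{Isoperimetric and interpolation inequalities}

The sharp fractional isoperimetric inequality~\cite{AL89,FS08} and the classical one read
\begin{equation}\label{eq:iso}
\Pi_0(E)^{\frac1n}\le\Pi_t(E)^{\frac1{n-t}},\qquad 0<t\le1,
\end{equation}
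for sets of finite measure. It is expected that, more generally,
\begin{equation}\label{eq:two}
\Pi_s(E)^{\frac1{n-s}}\le\Pi_t(E)^{\frac1{n-t}},\qquad 0<s<t\le1.
\end{equation}
The associated variational problem was studied in~\cite{DNRV15,FL15}. The stability of the ball was proved in~\cite{ACMM26}, and the case $t=1$ of~\eqref{eq:two} was recently established in~\cite{Balls26}.

Up to a constant, \eqref{eq:two} follows from~\eqref{eq:iso} and the stronger \emph{interpolation inequality}
\begin{equation}\label{eq:interp}
\Pi_s(E)\le C\,\Pi_0(E)^{1-\frac st}\,\Pi_t(E)^{\frac st},\qquad 0<s<t\le1,
\end{equation}
for which we refer to~\cite{BLP14,DNRV15}. We denote by $C_{n,s,t}$ the least constant for which~\eqref{eq:interp} holds for all sets of finite measure. By the coarea formula and H\"older's inequality, $C_{n,s,t}$ is also the optimal constant, normalized by $\chi_B$, in the Gagliardo--Nirenberg inequality
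\[
[f]_{W^{s,1}(\R^n)}\lesssim\|f\|_{L^1(\R^n)}^{1-\frac st}\,[f]_{W^{t,1}(\R^n)}^{\frac st},
\]
where the last seminorm is the total variation if $t=1$.

Clearly $C_{n,s,t}\ge1$, with equality exactly when balls are extremal in~\eqref{eq:interp}. In that case, \eqref{eq:iso} would give~\eqref{eq:two} with its sharp constant. Equality does hold for $n=t=1$, see Remark~\ref{rem:t=1}. This leads to two questions. Are balls extremal in~\eqref{eq:interp}, as they are in~\eqref{eq:iso} and in the case $t=1$ of~\eqref{eq:two}? If not, how far from $1$ is $C_{n,s,t}$? We have not found an answer to the first question in the literature, nor have we seen it stated as a formal conjecture.

\subsection{Main results}

We answer both questions for $n\ge17$.

\begin{theorem}[Sharp order of the optimal constant]\label{thm:main}
Let $0<s<t\le1$. The following hold.
\begin{enumerate}
\item[(i)] For every $n\ge1$, we have $C_{n,s,t}\le e^{3s(t-s)}$.
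\item[(ii)] For every $n\ge17$, we have $C_{n,s,t}\ge1+10^{-8}s(t-s)$. This bound is witnessed by the shell
\[
\Big\{x\in\R^n:\ 1-\frac{27}{2(n+1)}<|x|^2<1\Big\}.
\]
In particular, balls are not extremal in~\eqref{eq:interp}.
\end{enumerate}
\end{theorem}

Thus $\log C_{n,s,t}$ is comparable to $s(t-s)$, uniformly in $n\ge17$ and up to all the endpoints $s\to0^+$, $s\to t^-$ and $t\to1^-$. We have not optimized the numerical constants. Near the local endpoint, the dimension can be lowered.

\begin{theorem}[Failure of balls for $n\ge12$]\label{thm:twelve}
For every $n\ge12$ there exists $s_n\in(0,1)$ such that $C_{n,s,t}>1$ whenever $s_n\le s<t\le1$.
\end{theorem}

That the factor $s(1-s)$ stabilizes interpolation estimates is well known from the real method, see~\cite{M05,KMX05}. The point of~(i) is that the constant tends to $1$ at the optimal rate, also for $t<1$. To prove it, we average the $L^1$-modulus of continuity of $\chi_E$ against an exponential distribution. The average has two exact monotonicity properties, and each of them handles one half of the range of orders.

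The mechanism behind~(ii) is different. A cavity adds its own boundary to the set, but it also cancels part of the long-range interaction of the outer sphere. In high dimension, this cancellation is felt only for very small $s$, while a cavity of radius close to $1$ still has little volume. Shells are known to beat balls in other shape optimization problems, for instance for the Robin eigenvalue with negative parameter~\cite{FK15}.

\subsection{What remains open}

We do not determine the exact value of $C_{n,s,t}$ or its extremal sets. We do not decide whether balls are extremal for $2\le n\le11$, and for $12\le n\le16$ we only cover the range in Theorem~\ref{thm:twelve}. We also do not settle~\eqref{eq:two} for $t<1$. Our results show that, for $n\ge17$, it cannot be obtained by combining~\eqref{eq:iso} with the sharp form of~\eqref{eq:interp}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation and computes the fractional perimeter of the ball. Section~\ref{sec:upper} contains the proof of Theorem~\ref{thm:main}(i). In Section~\ref{sec:shell} we study spherical shells and prove Theorem~\ref{thm:main}(ii) and Theorem~\ref{thm:twelve}.

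\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

We let $B_r$ be the open ball of radius $r$ centered at the origin, and $\omega_n:=|B|$, with $\omega_0:=1$. The symbol $\E_\theta$ denotes the average over $\theta\in\mathbb S^{n-1}$.

We write $\psi:=\Gamma'/\Gamma$. The function $\psi'(x)=\sum_{j\ge0}(x+j)^{-2}$ is positive, decreasing and convex, and
\[
\psi(\tfrac32)=2-\gamma-2\log2,\qquad \psi'(1)=\tfrac{\pi^2}6,\qquad\psi'(\tfrac32)=\tfrac{\pi^2}2-4,
\]
where $\gamma$ is Euler's constant. Comparing the series with an integral gives $\psi'(x)\le(x-\frac12)^{-1}$. Hence $\psi(x)-\log(x-\frac12)$ decreases to $0$, so that
\begin{equation}\label{eq:psi}
\psi(x)\ge\log(x-\tfrac12)\qquad\text{for all }x>\tfrac12.
\end{equation}

For $s\in[0,1]$, we define $\lambda_n(s)$ by
\[
e^{\lambda_n(s)}:=2^{-s}\,\frac{\Gamma(\frac{3-s}2)\,\Gamma(\frac{n+2}2)}{\Gamma(\frac32)\,\Gamma(\frac{n+2-s}2)}.
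\]
Then $\lambda_n(0)=0$ and $e^{\lambda_n(1)}=\omega_{n-1}/\omega_n$. Moreover,
\begin{equation}\label{eq:lambda}
\lambda_n'(s)=\tfrac12\psi(\tfrac{n+2-s}2)-\tfrac12\psi(\tfrac{3-s}2)-\log2,
\qquad
\lambda_n''(s)\le\tfrac14\psi'(\tfrac{3-s}2).
\end{equation}

\subsection{The fractional perimeter of the ball}

For $x\in B$ and $\theta\in\mathbb S^{n-1}$, let $\delta(x,\theta)>0$ be the number such that $x+\delta(x,\theta)\theta\in\partial B$. In polar coordinates centered at $x$,
\begin{equation}\label{eq:exit}
\int_{\R^n\setminus B}\frac{dy}{|x-y|^{n+s}}=\frac{n\omega_n}s\,\E_\theta\big[\delta(x,\theta)^{-s}\big].
\end{equation}
The value of $P_s(B)$ is known, see~\cite{G20}. We derive it in the form we need.

\begin{lemma}[Perimeter of the ball]\label{lem:ball}
For $s\in(0,1)$, we have
\[
P_s(B)=\frac{n\omega_n^2}{s(1-s)}\,e^{\lambda_n(s)}.
\]
\end{lemma}

\begin{proof}
Fix $\theta$ and integrate along the chords parallel to it. With $z$ ranging over the unit ball of $\theta^\perp$, we get
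\[
\frac1{\omega_n}\int_B\delta(x,\theta)^{-s}\,dx
=\frac{2^{-s}}{1-s}\,\frac{\int(1-|z|^2)^{\frac{1-s}2}\,dz}{\int(1-|z|^2)^{\frac12}\,dz}
=\frac{e^{\lambda_n(s)}}{1-s}.
\]
Here we used that $\int(1-|z|^2)^a\,dz=\pi^{\frac{n-1}2}\Gamma(a+1)/\Gamma(a+\frac{n+1}2)$. The claim follows from~\eqref{eq:exit}.
\end{proof}

\subsection{The modulus of continuity of a set}

For $0<|E|<+\infty$ and $r\ge0$, we let
\[
m_E(r):=\E_\theta\big[\,|E\,\triangle\,(E+r\theta)|\,\big].
\]
This function is continuous, subadditive and vanishes at $0$. We also have
\begin{equation}\label{eq:m}
m_E(r)\le2\omega_n\Pi_0(E),\qquad m_E(r)\le2\omega_{n-1}\Pi_1(E)\,r.
\end{equation}
The second bound follows by averaging $|E\triangle(E+r\theta)|\le r\int|\theta\cdot\nu_E|\,d|D\chi_E|$, since $\E_\theta|\theta_1|=2\omega_{n-1}/(n\omega_n)$. By polar coordinates and Lemma~\ref{lem:ball},
\begin{equation}\label{eq:Pi}
\Pi_s(E)=\frac{s(1-s)\,e^{-\lambda_n(s)}}{2\omega_n}\int_0^{+\infty}\frac{m_E(r)}{r^{1+s}}\,dr,\qquad s\in(0,1).
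\end{equation}

\section{The upper bound}\label{sec:upper}

\subsection{Two monotonicity properties}

We consider the exponential average
\[
G_E(y):=\int_0^{+\infty}m_E(y\tau)\,e^{-\tau}\,d\tau,\qquad y>0.
\]
It is bounded and continuous, and $G_E(0^+)=0$.

\begin{lemma}[Monotonicity of $G_E$]\label{lem:mono}
The function $G_E$ is non-decreasing, and the function $y\mapsto G_E(y)/y$ is non-increasing.
\end{lemma}

\begin{proof}
We have $|E\triangle(E+h)|=\|\chi_E(\cdot-h)-\chi_E\|_{L^2}^2$ and
\[
\int_0^{+\infty}(1-\cos a\tau)\,e^{-\tau}\,d\tau=\frac{a^2}{1+a^2}.
\]
Plancherel's Theorem, with the unitary Fourier transform, thus gives
\[
G_E(y)=2\int_{\R^n}\E_\theta\bigg[\frac{y^2(\theta\cdot\xi)^2}{1+y^2(\theta\cdot\xi)^2}\bigg]\,|\widehat{\chi_E}(\xi)|^2\,d\xi,
\]
which is non-decreasing in $y$.

Now let $y<y'$. Take independent exponential random variables $X_1,X_2,\dots$ of mean $y$. Take also a geometric random variable $N\in\{1,2,\dots\}$ of mean $y'/y$, independent of them. It is classical that $X_1+\dots+X_N$ is exponential of mean $y'$. By subadditivity,
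\[
G_E(y')=\E\,m_E(X_1+\dots+X_N)\le\E[N]\,\E\,m_E(X_1)=\frac{y'}y\,G_E(y).\qedhere
\]
\end{proof}

\subsection{Semiconvexity with respect to the order}

With Lemma~\ref{lem:mono} in hand, we can bound the second derivative of $\log\Pi_\sigma(E)$ from below.

\begin{proposition}[Dimension-free semiconvexity]\label{prop:semi}
Let $t\in(0,1]$, $0<|E|<+\infty$ and $\Pi_t(E)<+\infty$. Then $\sigma\mapsto\log\Pi_\sigma(E)+3\sigma^2$ is convex on $(0,t)$.
\end{proposition}

\begin{proof}
For $\sigma\in(0,t)$, we set
\[
M(\sigma):=\int_0^{+\infty}\frac{G_E(y)}{y^{1+\sigma}}\,dy=\Gamma(1+\sigma)\int_0^{+\infty}\frac{m_E(r)}{r^{1+\sigma}}\,dr.
\]
By~\eqref{eq:m} and~\eqref{eq:Pi}, $M$ is finite and smooth on $(0,t)$, and it is positive since $|E|>0$.

Let $H(y):=G_E(y)/y$, so that $H(+\infty)=0$. By Lemma~\ref{lem:mono}, both $dG_E$ and $-dH$ are non-negative measures. Tonelli's Theorem yields
\[
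\sigma M(\sigma)=\int_0^{+\infty}y^{-\sigma}\,dG_E(y),
\qquad
(1-\sigma)M(\sigma)=\int_0^{+\infty}y^{1-\sigma}\,(-dH)(y).
\]
By H\"older's inequality, both functions are log-convex. Therefore
\[
\frac{d^2}{d\sigma^2}\log\big(\sigma(1-\sigma)M(\sigma)\big)\ge\max\Big\{-\frac1{(1-\sigma)^2},-\frac1{\sigma^2}\Big\}\ge-4.
\]
From~\eqref{eq:Pi} and~\eqref{eq:lambda} we deduce that
\[
\frac{d^2}{d\sigma^2}\log\Pi_\sigma(E)\ge-4-\psi'(1+\sigma)-\tfrac14\psi'(\tfrac{3-\sigma}2).
\]
The function $\psi'(1+\sigma)+\frac14\psi'(\frac{3-\sigma}2)$ is convex on $[0,1]$. Its values at $0$ and $1$ are $\frac{7\pi^2}{24}-1$ and $\frac{5\pi^2}{24}-1$, and both are less than $2$. Hence the second derivative is at least $-6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We may assume that $|E|>0$ and $\Pi_t(E)<+\infty$. Splitting the integral in~\eqref{eq:Pi} at $r=1$ and using~\eqref{eq:m}, we find
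\[
\limsup_{a\to0^+}\Pi_a(E)\le\Pi_0(E),\qquad\limsup_{b\to t^-}\Pi_b(E)\le\Pi_t(E).
\]
For the second inequality, we use dominated convergence if $t<1$, and the identity $e^{\lambda_n(1)}=\omega_{n-1}/\omega_n$ if $t=1$.

We now apply Proposition~\ref{prop:semi} at the points $a<s<b$ and let $a\to0^+$ and $b\to t^-$. This gives
\[
\log\Pi_s(E)+3s^2\le\Big(1-\frac st\Big)\log\Pi_0(E)+\frac st\big(\log\Pi_t(E)+3t^2\big),
\]
which is the desired bound.
\end{proof}

\begin{remark}[The case $t=1$]\label{rem:t=1}
For $t=1$, the usual splitting argument (see~\cite{BLP14}) gives a better constant. Inserting the minimum of the two bounds~\eqref{eq:m} in~\eqref{eq:Pi}, we obtain
\[
C_{n,s,1}\le e^{s\lambda_n(1)-\lambda_n(s)}\le e^{\frac{\pi^2}{48}s(1-s)}<1.06,
\]
because $\lambda_n''\le\pi^2/24$. Since $\lambda_1$ is linear, this also shows that $C_{1,s,1}=1$.
\end{remark}

\section{The lower bound}\label{sec:shell}

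\subsection{The fractional perimeter of a shell}

Fix $r\in(0,1)$ and let $A_r:=B\setminus\overline{B_r}$. For $s\in[0,1]$, we define
\[
F(s):=\frac1{|B_r|}\int_{B_r}\E_\theta\big[\delta(x,\theta)^{-s}\big]\,dx,
\qquad
\Lambda(s):=\lambda_n(s)-\log F(s),
\]
and
\[
k(s):=1+r^{-s}-2(1-s)\,e^{-\Lambda(s)}.
\]
These functions are smooth on $[0,1]$, because $1-r\le\delta\le1+r$ on $B_r$. Note that $\Lambda(0)=0$, $k(0)=0$ and $k\le1+1/r$.

\begin{lemma}[Perimeter of a shell]\label{lem:shell}
Let $\varepsilon:=r^n/(1-r^n)$. For all $s\in[0,1]$, we have
\begin{equation}\label{eq:shell}
\Pi_s(A_r)=\Pi_0(A_r)\big(1+\varepsilon k(s)\big).
\end{equation}
Consequently, for $0<s<t\le1$,
\begin{equation}\label{eq:test}
C_{n,s,t}\ge\frac{1+\varepsilon k(s)}{1+\varepsilon\frac st k(t)}.
\end{equation}
\end{lemma}

\begin{proof}
For $s\in\{0,1\}$, \eqref{eq:shell} follows from $\Pi_0(A_r)=1-r^n$ and $\Pi_1(A_r)=1+r^{n-1}$. For $s\in(0,1)$, splitting $\R^n$ into $B_r$, $A_r$ and $\R^n\setminus B$ gives
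\[
P_s(A_r)=P_s(B)+P_s(B_r)-2\int_{B_r}\int_{\R^n\setminus B}\frac{dy\,dx}{|x-y|^{n+s}}.
\]
By~\eqref{eq:exit}, the double integral equals $n\omega_n^2r^nF(s)/s$. Dividing by $P_s(B)$ and using Lemma~\ref{lem:ball}, we obtain
\[
\Pi_s(A_r)=1+r^{n-s}-2r^n(1-s)\,e^{-\Lambda(s)},
\]
which is~\eqref{eq:shell}. To get~\eqref{eq:test}, we test~\eqref{eq:interp} on $A_r$ and use Bernoulli's inequality $(1+\varepsilon k(t))^{s/t}\le1+\varepsilon\frac stk(t)$.
\end{proof}

By~\eqref{eq:test}, the shell beats the ball as soon as $k(s)/s$ is strictly decreasing. We are thus led to study the sign of
\begin{equation}\label{eq:star}
k(s)-sk'(s)=1+r^{-s}(1+s\log r)-2e^{-\Lambda(s)}\big(1+s(1-s)\Lambda'(s)\big).
\end{equation}
To this end, we need the following information on $F$.

\begin{lemma}[Estimates on $F$]\label{lem:F}
Let $v:=\dfrac{r^2}{n(1-r^2)}$. The function $\log F$ is convex, and
\[
\frac{F'(s)}{F(s)}\le\frac12\log\frac1{1-r^2}+sv\quad\text{for all }s\in[0,1],
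\qquad
F(1)\le\sqrt{\frac{1+v}{1-r^2}}.
\]
\end{lemma}

\begin{proof}
Log-convexity follows from H\"older's inequality. Define $\beta=\beta(x,\theta)$ by
\[
\sinh\beta=\frac{x\cdot\theta}{\sqrt{1-|x|^2}}.
\]
Solving $|x+\delta\theta|=1$, we find $\delta(x,\theta)=\sqrt{1-|x|^2}\,e^{-\beta}$. Since $\beta$ is odd in $\theta$,
\begin{equation}\label{eq:cosh}
\E_\theta\big[\delta(x,\theta)^{-s}\big]=(1-|x|^2)^{-\frac s2}\,\E_\theta[\cosh s\beta].
\end{equation}
Moreover, for $x\in B_r$,
\[
\E_\theta[\sinh^2\beta]=\frac{|x|^2}{n(1-|x|^2)}\le v.
\]
For $s\in[0,1]$ we have $\beta\sinh s\beta\le s\sinh^2\beta$ and $\cosh s\beta\ge1$. Hence, for each $x\in B_r$, the logarithmic derivative of~\eqref{eq:cosh} in $s$ is at most $-\frac12\log(1-r^2)+sv$. Integrating in $x$ proves the first estimate. The second one follows from~\eqref{eq:cosh} and $\E_\theta[\cosh\beta]\le\sqrt{1+v}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

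Let $n\ge17$ and choose $r$ so that
\[
1-r^2=\frac{27}{2(n+1)}.
\]
Then $r\ge\frac12$ and $v=\frac2{27}-\frac{25}{27n}$. The argument consists of four steps.

\smallskip

\textit{Step 1: lower bound for $\Lambda'$.} We claim that
\begin{equation}\label{eq:step1}
\Lambda'(s)\ge0.243+0.159\,s\qquad\text{for all }s\in[0,1].
\end{equation}
By~\eqref{eq:psi} and the concavity of $\psi$,
\[
\psi(\tfrac{n+2-s}2)\ge\log\tfrac{n+1-s}2\ge\log\tfrac{n+1}2-\tfrac sn,
\qquad
\psi(\tfrac{3-s}2)\le\psi(\tfrac32)-\tfrac s2\psi'(\tfrac32).
\]
Combining these bounds with~\eqref{eq:lambda} and Lemma~\ref{lem:F}, we get
\[
\Lambda'(s)\ge\Big(\frac12\log\frac{27}4-1+\frac\gamma2\Big)
+s\Big(\frac{\pi^2}8-1-\frac2{27}+\frac{25}{27n}-\frac1{2n}\Big).
\]
The first bracket equals $0.2433\ldots$, and the second is larger than $\frac{\pi^2}8-\frac{29}{27}=0.1596\ldots$ This proves~\eqref{eq:step1}.

\smallskip

\textit{Step 2: the negative term in~\eqref{eq:star}.} Since $\log F$ and $\psi'$ are convex, \eqref{eq:lambda} gives
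\[
\Lambda''(u)\le\lambda_n''(u)\le\tfrac14\big((1-u)\psi'(\tfrac32)+u\,\psi'(1)\big)\le0.234+0.18\,u
\]
for $u\in[0,1]$. Integrating by parts, we obtain
\[
\Lambda(s)=s\Lambda'(s)-\int_0^su\,\Lambda''(u)\,du\ge s\Lambda'(s)-s^2(0.117+0.06\,s).
\]
Using $1+x\le e^x$ and~\eqref{eq:step1}, we conclude that
\begin{equation}\label{eq:step2}
e^{-\Lambda(s)}\big(1+s(1-s)\Lambda'(s)\big)
\le e^{-s^2\Lambda'(s)+s^2(0.117+0.06s)}
\le e^{-s^2(0.126+0.099s)}.
\end{equation}

\smallskip

\textit{Step 3: the positive term in~\eqref{eq:star}.} Since $r\ge\frac12$, we have
\[
\frac{1+r^{-s}(1+s\log r)}2=1-\frac12\int_0^{s\log\frac1r}ue^u\,du\ge1-q(s),
\qquad
q(s):=\frac12\int_0^{s\log2}ue^u\,du.
\]
The power series of $q$ starts at $s^2$ and has non-negative coefficients, and $q(1)=\log2-\frac12<1$. Hence $b(s):=-s^{-2}\log(1-q(s))$ is also a power series with non-negative coefficients. In particular, it is convex on $[0,1]$. Since
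\[
b(0)=\tfrac14\log^22<0.121,\qquad b(1)=-\log(\tfrac32-\log2)<0.215,
\]
we get $b(s)\le0.121+0.094\,s$. Therefore
\begin{equation}\label{eq:step3}
\frac{1+r^{-s}(1+s\log r)}2\ge e^{-s^2(0.121+0.094s)}.
\end{equation}

\smallskip

\textit{Step 4: conclusion.} The exponents in~\eqref{eq:step2} and~\eqref{eq:step3} differ by at least $0.005\,s^2$, and both are at least $-0.225$. Thus~\eqref{eq:star} yields
\[
k(s)-sk'(s)\ge2e^{-0.225}\cdot0.005\,s^2\ge\frac{s^2}{200}\qquad\text{for all }s\in[0,1].
\]
It follows that, for $0<s<t\le1$,
\[
k(s)-\frac st\,k(t)=s\int_s^t\frac{k(u)-uk'(u)}{u^2}\,du\ge\frac{s(t-s)}{200}.
\]
Since $k\le3$, inequality~\eqref{eq:test} gives
\[
C_{n,s,t}\ge1+\frac{\varepsilon}{1+3\varepsilon}\,\frac{s(t-s)}{200}.
\]
It remains to bound $\varepsilon$ from below. By concavity, $\log(1-x)\ge-\frac43x\log4$ for $x\in[0,\frac34]$. Taking $x=1-r^2$, we find
\[
\log r^n\ge-\frac n2\cdot\frac{18}{n+1}\log4\ge-18\log2.
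\]
Hence $\varepsilon\ge2^{-18}$. Since $200\,(2^{18}+3)<10^8$, the proof is complete. \qed

\subsection{Proof of Theorem~\ref{thm:twelve}}

Let $n\ge12$ and choose $r=\frac35$. Evaluating~\eqref{eq:star} at $s=1$, we get
\[
k(1)-k'(1)=1+\tfrac53\big(1+\log\tfrac35\big)-2F(1)\,\frac{\omega_n}{\omega_{n-1}}.
\]
The ratio $\omega_n/\omega_{n-1}=\int_{-1}^1(1-u^2)^{\frac{n-1}2}\,du$ decreases with $n$, so it is at most $\omega_{12}/\omega_{11}=231\pi/1024$. Moreover $v\le\frac3{64}$, so that $F(1)\le5\sqrt{67}/32$ by Lemma~\ref{lem:F}. Therefore
\[
2F(1)\,\frac{\omega_n}{\omega_{n-1}}<1.813<1.815<1+\tfrac53\big(1+\log\tfrac35\big).
\]
By continuity, $k(s)-sk'(s)>0$ on some interval $[s_n,1]$, and so $k(s)/s$ is strictly decreasing there. The conclusion follows from~\eqref{eq:test}. \qed

\end{document}
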